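\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\di}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\pf}{\noindent{\bf Proof.\quad}}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\title{A blow up criterion without the director field for compressible nematic liquid crystal flows in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study strong solutions of the simplified Ericksen--Leslie system for a compressible nematic liquid crystal with unit director in dimension three. We prove that at a finite maximal time the $L^1_tL^\infty_x$-norm of the deformation tensor must be infinite. No condition on the director is needed. If the density stays bounded, then even the $L^1_t\BMO_x$-norm is infinite. The results allow vacuum and all physical viscosities, and hold in the whole space and in bounded domains with Dirichlet or Navier-slip conditions.
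\end{abstract}

\section{Introduction}

A nematic liquid crystal is a fluid whose rod-shaped molecules tend to line up. The Ericksen--Leslie theory describes it by a velocity field coupled to a field of unit vectors, called the director. In its simplest compressible form the coupling joins the Navier--Stokes equations to the heat flow of harmonic maps. Known continuation criteria accordingly impose one condition on the fluid and another on the director. The purpose of this paper is to show that the second condition can be dropped.

Let $\om$ be $\R^3$ or a bounded smooth domain in $\R^3$. The density $\rho\ge0$, the velocity $u$ and the director $d\in S^2$ satisfy
\begin{align}
\rho_t+\di(\rho u)&=0,\label{eq1}\\
\rho u_t+\rho u\cdot\nabla u+\nabla(P(\rho))&=\mathcal Lu-\Delta d\cdot\nabla d,\label{eq2}\\
d_t+u\cdot\nabla d&=\Delta d+|\nabla d|^2d.\label{eq3}
\end{align}
Here $\mathcal Lu=\mu\Delta u+(\mu+\lambda)\nabla\di u$ with $\mu>0$ and $2\mu+3\lambda\ge0$, and $P:[0,\infty)\to\R$ is locally Lipschitz. We prescribe $(\rho,u,d)|_{t=0}=(\rho_0,u_0,d_0)$ and one of the following, where $\nu$ is the outer unit normal:
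\begin{itemize}
\item[(B1)] $\om=\R^3$, and $\rho$, $u$, $\nabla d$ vanish at infinity;
\item[(B2)] $\om$ is bounded, and $u=0$, $\pa_\nu d=0$ on $\pa\om$;
\item[(B3)] $\om$ is bounded and simply connected, and $u\cdot\nu=0$, $\curl u\times\nu=0$, $\pa_\nu d=0$ on $\pa\om$.
\end{itemize}

We write $\int$ for $\int_\om dx$ and $\|\cdot\|_p$ for the norm of $L^p(\om)$. Let $D^{k,p}=\{v:\nabla^kv\in L^p\}$. Let $D_0^1$ consist of those $v\in L^6\cap D^{1,2}$ with $v|_{\pa\om}=0$ in case (B2) and $v\cdot\nu|_{\pa\om}=0$ in case (B3). The deformation tensor and the BMO seminorm are
$$\D(u)=\tfrac12\big(\nabla u+(\nabla u)^t\big),\qquad [g]_{\BMO}=\sup_{B\subset\om}\frac1{|B|}\int_B|g-g_B|\,dx,$$
where $B$ runs over balls and $g_B$ is the mean of $g$ on $B$. Fix $q\in(3,6]$.

\begin{definition}
A strong solution on $[0,T]$ is a triple that satisfies \eqref{eq1}--\eqref{eq3} a.e., the initial and boundary conditions, $\rho\ge0$, $|d|=1$, and
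\begin{gather*}
\rho\in C([0,T];W^{1,q}\cap H^1),\quad \rho_t\in C([0,T];L^2\cap L^q),\quad \sqrt\rho\,u_t\in L^\infty(0,T;L^2),\\
u\in C([0,T];D_0^1\cap D^{2,2})\cap L^2(0,T;D^{2,q}),\quad u_t\in L^2(0,T;D_0^1),\\
\nabla d\in C([0,T];H^2)\cap L^2(0,T;H^3),\quad d_t\in C([0,T];H^1)\cap L^2(0,T;H^2).
\end{gather*}
\end{definition}

The initial data are always assumed to satisfy the boundary conditions and
\begin{equation}\label{data}
\begin{gathered}
0\le\rho_0\in W^{1,q}\cap H^1\cap L^1,\quad u_0\in D_0^1\cap D^{2,2},\quad \nabla d_0\in H^2,\quad |d_0|=1,\\
\mathcal Lu_0-\nabla(P(\rho_0))-\Delta d_0\cdot\nabla d_0=\sqrt{\rho_0}\,g\quad\text{for some }g\in L^2.
\end{gathered}
\end{equation}
Huang--Wang--Wen \cite{HWW1} proved that such data generate a unique local strong solution. We denote its maximal time of existence by $T_*$.

Blow up criteria in terms of the velocity gradient go back to Beale--Kato--Majda \cite{BKM} and Ponce \cite{Po} for the Euler equations, and Kozono--Taniuchi \cite{KT} replaced $L^\infty$ by BMO. For the compressible Navier--Stokes equations, which is the case of constant $d$, Huang--Li--Xin \cite{HLX} showed that $\D(u)\in L^1(0,T_*;L^\infty)$ is impossible if $T_*<\infty$. For liquid crystals the corresponding result is as follows.

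\begin{theorem}[Huang--Wang--Wen \cite{HWW}]\label{old}
Assume \eqref{data} and one of {\rm(B1)--(B3)}. If $T_*<\infty$, then
$$\int_0^{T_*}\big(\|\D(u)\|_\infty+\|\nabla d\|_\infty^2\big)\,dt=\infty.$$
\end{theorem}

Other criteria for \eqref{eq1}--\eqref{eq3} use $\|\rho\|_{L^\infty_tL^\infty_x}$ and $\|\nabla d\|_{L^3_tL^\infty_x}$ when $7\mu>9\lambda$ \cite{HWW1}, or the density together with Serrin norms of $u$ and $\nabla d$ \cite{HuW}. Criteria involving only the velocity were found by Liu--Liu \cite{LL}, Liu--Cui \cite{LC} and Liu \cite{Li} for the Ginzburg--Landau model, in which the constraint $|d|=1$ and the term $|\nabla d|^2d$ are absent. In dimension two, with bulk viscosity $\lambda=\rho^\beta$, global strong solutions without a geometric condition on $d_0$ were recently obtained by Mei--Yang \cite{MY} in the radial case and by Lei--Wang \cite{LW}. To our knowledge, all previous criteria for \eqref{eq1}--\eqref{eq3} in dimension three contain a condition on $d$. Our main result contains none.

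\begin{theorem}\label{main}
Assume \eqref{data} and one of {\rm(B1)--(B3)}. If $T_*<\infty$, then
\begin{equation}\label{crit1}
\int_0^{T_*}\|\D(u)\|_\infty\,dt=\infty.
\end{equation}
More strongly,
\begin{equation}\label{crit2}
\sup_{0\le t<T_*}\|\rho\|_\infty+\int_0^{T_*}[\D(u)]_{\BMO}\,dt=\infty.
\end{equation}
\end{theorem}

The theorem rests on an estimate which says that the director cannot concentrate faster than the fluid deforms.

\begin{theorem}\label{est}
In the setting of Theorem \ref{main}, suppose that $T_*<\infty$ and $\rho\le\bar\rho$ on $\om\times[0,T_*)$. Then there is a constant $C$ such that, for all $T<T_*$,
$$\sup_{0\le t\le T}\|\nabla d\|_\infty+\int_0^T\|\nabla u\|_{W^{1,q}}^2\,dt\le C\exp\Big(C\int_0^T\|\nabla u\|_\infty\,dt\Big).$$
\end{theorem}

\begin{remark}{\rm
(a) Criterion \eqref{crit1} is exactly that of \cite{HLX}, so the director adds nothing to it.

(b) On $\R^3$, the gradient $\nabla u$ is obtained from $\di u$ and $\curl u$ by singular integrals, which are bounded on BMO. Also $\di u\in L^1_tL^\infty_x$ bounds the density. Hence \eqref{crit2} gives, in case (B1), the vorticity criterion
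$$\int_0^{T_*}\big(\|\di u\|_\infty+[\curl u]_{\BMO}\big)\,dt=\infty.$$

(c) Compressibility is essential to the argument. For the incompressible system in a cylinder, Huang--Lin--Liu--Wang \cite{HLLW} constructed a solution with $u=(x_1,x_2,-2x_3)$ at all times whose director blows up. There the pressure absorbs the elastic force. Here the pressure is bounded whenever the density is.

(d) We do not know whether the density can be omitted from \eqref{crit2}.}
\end{remark}

We end the introduction with the plan of the proof.

(1) Struwe's monotonicity formula \cite{St} survives the transport term if the kernel is centered on a particle trajectory. Near $\pa\om$ we add a reflected kernel, in the spirit of Mizuno--Tonegawa \cite{MT}. Together with Hedberg's inequality \cite{He}, this gives small energy regularity. See Lemmas \ref{mono} and \ref{eps}.

(2) The key observation is that the flux of the elastic energy is $-\Delta d\cdot\nabla d$, which is also the force in \eqref{eq2}. So the energy that enters a small ball, over a time interval of any length, is controlled by $\int\|\nabla u\|_\infty\,dt$ and by the local momentum. See Lemma \ref{flux}.

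(3) The local momentum is estimated by comparing each scale with a larger one, using weights built from the local mass. This is how vacuum is handled. See Lemma \ref{cascade}.

(4) Each time $\int\|\nabla u\|_\infty\,dt$ grows by a fixed small amount, a quantity that controls the regularity scale of $d$ grows by at most a fixed factor. See Lemmas \ref{iter} and \ref{sup}.

(5) We rework the higher order estimates of \cite{CCK,HLX,HWW} so that they depend polynomially on $\|\nabla d\|_\infty$. A logarithmic inequality, as in \cite{BKM,KT}, then reduces Theorem \ref{main} to Theorem \ref{old}.

\section{Proof of Theorems \ref{main} and \ref{est}}

Throughout this section $T_*<\infty$ and $\rho\le\bar\rho$ on $\om\times[0,T_*)$. We may assume $P(0)=0$. The constants $C,c>0$ depend only on the initial data, $\bar\rho$, $T_*$, $\mu$, $\lambda$, $q$, $P$ and $\om$. They never depend on a time, a radius, a trajectory, or the parameter $\delta$ below. Boundary integrals are omitted when $\om=\R^3$.

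Write $\dot g=g_t+u\cdot\nabla g$ and $(\nabla d\otimes\nabla d)_{ij}=\pa_id\cdot\pa_jd$, and set
\begin{gather*}
e=|\nabla d|^2,\qquad \tau=\Delta d+ed,\qquad M=\nabla d\otimes\nabla d-\tfrac12e\,\mathbb I_3,\\
f=\di M=\tau\cdot\nabla d,\qquad S=2\mu\D(u)+(\lambda\di u-P(\rho))\mathbb I_3.
\end{gather*}
Then \eqref{eq2} and \eqref{eq3} become
\begin{equation}\label{sys}
\rho\dot u=\di S-f,\qquad \dot d=\tau.
\end{equation}
On $\pa\om$ we have $f\cdot\nu=0$ and $M\nu=-\frac12e\nu$. Let
$$\Q(v,v')=\int\big(\mu\curl v\cdot\curl v'+(2\mu+\lambda)\di v\,\di v'\big),$$
so that $-\int\mathcal Lu\cdot v=\Q(u,v)$ for $v\in D_0^1$. We use two standard estimates, valid under each of (B1)--(B3) (see \cite{ADN,Wa} and \cite[Section 2]{HWW}):
\begin{align}
\|v\|_6^2+\|\nabla v\|_2^2&\le C\Q(v,v),&&v\in D_0^1,\label{coer}\\
\|\nabla u\|_{W^{1,p}}&\le C(\|\mathcal Lu\|_p+\|\nabla u\|_2),&&p\in\{2,q\}.\label{ell}
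\end{align}

Put
$$a(t)=1+\|\nabla u\|_\infty+\|\nabla u\|_2^2,\qquad A(t)=\int_0^ta\,dt'.$$
Then $A(t)<\infty$ for $t<T_*$, and
\begin{equation}\label{lip}
\|S\|_\infty+\|u\|_\infty\le Ca,\qquad |u(x)-u(x')|\le Ca|x-x'|\quad(x,x'\in\overline\om).
\end{equation}
Since $u$ is tangent to $\pa\om$, its flow maps $\overline\om$ onto itself. A \emph{trajectory} is a solution of $\dot z(t)=u(z(t),t)$ in $\overline\om$. We call a compact interval $J\subset[0,T_*)$ \emph{admissible} if $\int_Ja\,dt\le1$. In that case $|J|\le1$, and the flow maps between any two times in $J$ are bi-Lipschitz with a fixed constant $L\ge1$.

\medskip
\noindent{\bf Step 1}. We begin with the energy identities.

\begin{lemma}\label{energy}
We have
\begin{equation}\label{en}
\sup_{t<T_*}\int(\rho|u|^2+e)+\int_0^{T_*}\!\!\int(|\nabla u|^2+|\tau|^2)\,dt\le C.
\end{equation}
For the weights $\phi(x,t)$ used below,
\begin{equation}\label{id}
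\frac{d}{dt}\int\phi e+2\int\phi|\tau|^2=\int\dot\phi e-2\int\phi M:\D(u)-2\int f\cdot\nabla\phi.
\end{equation}
Moreover,
\begin{equation}\label{boch}
\dot e-\Delta e\le2e^2+Cae\ \text{ in }\om,\qquad |\pa_\nu e|\le Ce\ \text{ on }\pa\om.
\end{equation}
\end{lemma}

\pf Differentiating $\dot d=\tau$ gives
\begin{equation}\label{edot}
\tfrac12\dot e=\nabla d:\nabla\tau-\D(u):\nabla d\otimes\nabla d.
\end{equation}
Since $\tau\cdot d=0$, we have $\nabla d:\nabla\tau=\di f-|\tau|^2$. Now \eqref{id} follows from $f\cdot\nu=0$ and the transport formula $\frac d{dt}\int g=\int(\dot g+g\di u)$.

We also have $\nabla d:\nabla\tau=\frac12\Delta e-|\nabla^2d|^2+e^2$, which gives the first part of \eqref{boch}. Tangential differentiation of $\pa_\nu d=0$ gives $\pa_\nu e=-2\nabla\nu:\nabla d\otimes\nabla d$, and hence the second part.

Finally, multiply \eqref{eq2} by $2u$ and add \eqref{id} with $\phi=1$:
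$$\frac d{dt}\int(\rho|u|^2+e)+2\Q(u,u)+2\int|\tau|^2=2\int P(\rho)\di u.$$
As $\|P(\rho)\|_2^2\le C\|\rho\|_1=C\|\rho_0\|_1$, \eqref{en} follows from \eqref{coer}.
\epf

\noindent{\bf Step 2}. Next we prove a monotonicity inequality along trajectories.

\begin{lemma}\label{mono}
Let $[t_0,t_1]$ be admissible, $z$ a trajectory, $0<s\le1$ and $\sigma_0=t_1-t_0+s^2$. Then
$$\frac1s\int_{\om\cap B_s(z(t_1))}e(t_1)\le\frac C{\sqrt{\sigma_0}}\int e(x,t_0)\exp\Big(-\frac{|x-z(t_0)|^2}{C\sigma_0}\Big)+C\sigma_0.$$
\end{lemma}

\pf If $\om$ is bounded, let $b$ be a smooth function that is positive in $\om$ and equals the signed distance to $\pa\om$ near $\pa\om$. If $\om=\R^3$, let $b=0$. With $z=z(t)$ and a constant $N_1$, put for $i=0,1$
$$\psi_i^0=|x-z|^2+4i\,b(x)b(z),\qquad \psi_i=\psi_i^0\exp\big(N_1(b(x)-b(z))\big).$$
We claim that, for $N_1$ large and fixed,
\begin{gather}
|\nabla^2\psi_i-2\mathbb I_3|\le C\psi_i^{1/2},\qquad \big||\nabla\psi_i|^2-4\psi_i\big|\le C\psi_i^{3/2},\qquad |\dot\psi_i|\le Ca\psi_i,\label{psi}\\
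\psi_0=\psi_1\quad\text{and}\quad\pa_\nu(\psi_0+\psi_1)\le0\quad\text{on }\pa\om.\label{psib}
\end{gather}
For $\om=\R^3$ this is immediate from \eqref{lip}. For bounded $\om$ we use
\begin{gather*}
b(x)+b(z)\le C(\psi_1^0)^{1/2},\qquad |\nabla b|^2=1+O(b),\\
(x-z)\cdot\nabla b(x)=b(x)-b(z)+O(|x-z|^2).
\end{gather*}
Since $\nabla\psi_1^0=2(x-z)+4b(z)\nabla b(x)$, these give the first two bounds in \eqref{psi} for $\psi_i^0$. The exponential factor is $1+O(|x-z|)$ and has bounded derivatives, so it preserves them. The function $u\cdot\nabla b$ vanishes on $\pa\om$ and has Lipschitz constant at most $Ca$. Hence $|u\cdot\nabla b|\le Cab$, and with \eqref{lip} this gives the third bound. On $\pa\om$ we have $b(x)=0$ and $\nabla b=-\nu$, so $\pa_\nu(\psi_0+\psi_1)$ is a positive multiple of
$$4(x-z)\cdot\nu-4b(z)-2N_1|x-z|^2\le(C-2N_1)|x-z|^2,$$
with $C$ independent of $N_1$. This proves \eqref{psib}.

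Let $\sigma(t)=t_1-t+s^2\le2$. For a constant $N_2$, define $\vartheta(t)$ on $[t_0,t_1]$ by
$$\vartheta'=-1-h,\qquad h=N_2(a\vartheta+\sigma^{1/4}),\qquad \vartheta(t_1)=s^2.$$
Then $\sigma\le\vartheta\le C(N_2)\sigma$. Set $\phi_i=\vartheta^{-1/2}\exp(-\psi_i/4\vartheta)$. For a positive weight $\phi$,
\begin{gather*}
-2\phi|\tau|^2-4f\cdot\nabla\phi\le2\phi^{-1}|\nabla\phi\cdot\nabla d|^2,\\
2\int f\cdot\nabla\phi=-2\int M:\nabla^2\phi-\int_{\pa\om}e\,\pa_\nu\phi.
\end{gather*}
Therefore \eqref{id} gives
$$\frac d{dt}\int\phi_ie+\int_{\pa\om}e\,\pa_\nu\phi_i\le\int(\dot\phi_i+\Delta\phi_i+Ca\phi_i)e+\frac1{2\vartheta}\int\phi_i\nabla^2\psi_i:\nabla d\otimes\nabla d.$$
By \eqref{psi}, the right side is at most $\int\phi_ieF_i$, where
$$F_i=\frac h{2\vartheta}-\frac{h\psi_i}{4\vartheta^2}+C\Big(a+\frac{a\psi_i}\vartheta+\frac{\psi_i^{1/2}}\vartheta+\frac{\psi_i^{3/2}}{\vartheta^2}\Big)$$
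and $C$ does not depend on $N_2$. Fix $N_2=4C$. Where $\psi_i\le\sigma^{1/2}$, we get $F_i\le C(a+\sigma^{-3/4})$. Where $\psi_i>\sigma^{1/2}$, the exponential decay of $\phi_i$ gives
$$\phi_i\big(\psi_i^{1/2}\vartheta^{-1}+\psi_i^{3/2}\vartheta^{-2}\big)\le C.$$
By \eqref{psib}, the weight $\phi=\phi_0+\phi_1$ satisfies $\pa_\nu\phi\ge0$. Summing over $i$ and using \eqref{en}, we obtain
$$\frac d{dt}\int\phi e\le C(a+\sigma^{-3/4})\int\phi e+C.$$
The lemma follows from Gronwall's inequality and the bounds $c|x-z|^2\le\psi_0\le C|x-z|^2$ and $\psi_0\le\psi_1$.
\epf

\noindent{\bf Step 3}. We now establish small energy regularity. Fix a trajectory $z$. For $0<R\le1$ let
\begin{gather*}
\phi_R=\Big(1+\frac{|x-z(t)|^2}{R^2}\Big)^{-3},\qquad E_R(t)=\frac1R\int\phi_Re,\\
Y_R(t)=E_R(t)+\Big(R\int_{\om\cap B_R(z(t))}e^2\Big)^{1/2}.
\end{gather*}
We have $|\nabla^k\phi_R|\le C(R+|x-z|)^{-k}\phi_R$ for $k\le3$, and $|\dot\phi_R|\le Ca\phi_R$. Thus \eqref{id} gives
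$$\frac d{dt}\int\phi_Re+\int\phi_R|\tau|^2\le C(a+R^{-2})\int\phi_Re.$$
Hence, for any admissible $I=[t',t]$ with $|I|\le R^2$,
\begin{equation}\label{loc}
\sup_IE_R+\frac1R\int_I\!\int\phi_R|\tau|^2\,dt\le C_*E_R(t'),
\end{equation}
with a constant $C_*\ge1$. If $R\le r\le1$, then $\|\phi_R\|_2\le CR^{3/2}$, and $\phi_R\le8(R/r)^6\phi_r$ outside $B_r(z)$. It follows that
\begin{equation}\label{decay}
Y_R(t)\le C(R/r)^{1/2}Y_r(t),\qquad 0<R\le r\le1.
\end{equation}

\begin{lemma}\label{eps}
There are constants $\varepsilon_0,c_0,r_0\in(0,1)$ with the following property. If $J=[t_0,t_1]$ is admissible, $r\le r_0$, $Y_r(t_0)\le\varepsilon_0$ and $\sup_JE_r\le\varepsilon_0$, then $\sup_JY_{c_0r}\le1$.
\end{lemma}

\pf Let $\eta$ solve $\dot\eta=0$ with $\eta(x,t_0)=\min\{1,(2-4|x-z(t_0)|/r)_+\}$. On $J$, the function $\eta$ has Lipschitz constant at most $C/r$. It equals $1$ on $\om\cap B_{r/4L}(z(t))$ and vanishes outside $B_{Lr}(z(t))$. In particular $\int_{\{\eta>0\}}e\le Cr$.

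We first show that, with $\varepsilon=C(\varepsilon_0+r_0^2)$,
\begin{equation}\label{morrey}
\int_{\om\cap B_s(x)}e(t)\le\varepsilon s\qquad\text{if }t\in J,\ \eta(x,t)>0,\ 0<s\le r.
\end{equation}
Apply Lemma \ref{mono} to the trajectory through $(x,t)$ on $[t',t]$, where $t'=\max\{t_0,t-r^2\}$. Then $\sigma_0\le2r^2$. Let $\mathcal G$ be the Gaussian kernel in that lemma, including the factor $\sigma_0^{-1/2}$. If $t'>t_0$, then $\sigma_0\ge r^2$, so $\mathcal G\le Cr^{-1}\phi_r(\cdot,t')$ everywhere. If $t'=t_0$, then $\mathcal G$ is centered in $B_{r/2}(z(t_0))$, so the same bound holds outside $B_r(z(t_0))$. Inside that ball we use $\|\mathcal G\|_2\le Cr^{1/2}$ and $Y_r(t_0)\le\varepsilon_0$. In both cases $\int\mathcal Ge(t')\le C\varepsilon_0$, which proves \eqref{morrey}.

Next we follow Hedberg's argument \cite{He}. For $r_0$ small and $s\le r$, the interior cone condition and \eqref{morrey} give, at points where $\eta>0$,
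$$e(x)\le C_1\varepsilon s^{-2}+C\int_{\om\cap B_s(x)}\frac{|\nabla e(x')|}{|x-x'|^2}\,dx'.$$
If $e(x)\ge(r\eta(x))^{-2}$, take $s=(2C_1\varepsilon/e(x))^{1/2}$. For small $\varepsilon$ we have $s\le r$ and $\eta\ge\eta(x)/2$ on $\om\cap B_s(x)$. Therefore
$$\eta^2e^{3/2}(x)\le C\varepsilon^{1/2}\mathcal M\big(\eta^2|\nabla e|\mathbf 1_\om\big)(x),$$
where $\mathcal M$ is the Hardy--Littlewood maximal operator. At the remaining points, $\eta^4e^3\le r^{-4}e$. The maximal theorem yields
\begin{equation}\label{hed}
\int\eta^4e^3\le C\varepsilon\int\eta^4|\nabla e|^2+Cr^{-3}.
\end{equation}

Let $y=\int\eta^4e^2$. Multiply \eqref{boch} by $2\eta^4e$ and use the trace embedding $W^{1,1}(\om)\subset L^1(\pa\om)$ to get
$$y'+r^{-2}y+\int\eta^4|\nabla e|^2\le Cay+4\int\eta^4e^3+Cr^{-2}\int\eta^2e^2.$$
We have $r^{-2}\eta^2e^2\le\eta^4e^3+r^{-4}e\mathbf 1_{\{\eta>0\}}$. So for $\varepsilon_0$ and $r_0$ small, \eqref{hed} gives
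$$y'+r^{-2}y\le Cay+Cr^{-3}.$$
Since $y(t_0)\le1/r$, we obtain $y\le C/r$ on $J$. Hence $Y_{r/4L}\le C$ on $J$, and \eqref{decay} provides $c_0$.
\epf

\noindent{\bf Step 4}. Here we use the momentum equation to control the flux of elastic energy. Let $\mathcal T_R(t)$ be the set of Lipschitz vector fields $\xi$ on $\overline\om$ with $|\xi|+R|\nabla\xi|\le\phi_R(\cdot,t)$. Define the local momentum and the local mass by
$$p_R(t)=R^{-2}\sup_{\xi\in\mathcal T_R(t)}\Big|\int\rho u\cdot\xi\Big|,\qquad m_R(t)=R^4+\int\phi_R\rho.$$
By \eqref{en}, $p_R\le CR^{-1/2}$ and $E_R\le CR^{-1}$.

Let $J$ be admissible and fix a time $t^\circ\in J$. We introduce the weights \emph{frozen at} $t^\circ$,
$$w_R=\frac{R^{5/2}}{m_R(t^\circ)},\qquad W_r=\sup_{r\le R\le1}w_R,$$
and the quantity
$$\beta_r(t)=\sup_{r\le R\le1}w_R\big(p_R(t)+E_R(t)\big).$$
Since $|m_R'|\le Cam_R$, moving $t^\circ$ within $J$ changes $w$, $W$ and $\beta$ by bounded factors. For $0<\kappa\le1$ we have $R^4\le m_R\le CR^3$ and $m_{\kappa R}\ge\kappa^6m_R$. Therefore
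\begin{equation}\label{w}
cR^{-1/2}\le w_R\le R^{-3/2},\qquad W_{\kappa R}\le\kappa^{-7/2}W_R.
\end{equation}

\begin{lemma}\label{flux}
Let $\int_Ja\,dt\le\delta\le1$, $I=[t',t]\subset J$ and $R,\theta\in(0,1]$. There is a constant $C_2\ge1$, independent of $\theta$ and $\Gamma$, such that the following hold.
\begin{itemize}
\item[{\rm(a)}] $\sup_IE_R\le C_2\big(E_R(t')+\delta+\sup_Ip_R\big)$.
\item[{\rm(b)}] If $|I|\le\theta R^2$, then $p_R(t)\le C_2\big(p_R(t')+\delta+\theta^{1/2}\sup_IE_R\big)$.
\item[{\rm(c)}] If $|I|=\theta R^2$ and $1\le\Gamma\le1/R$, then
$$w_Rp_R(t)\le C_2\Big(\Gamma^{-1/2}w_{\Gamma R}\sup_Ip_{\Gamma R}+\Gamma^2\theta^{-1}\delta W_R+\theta^{1/2}w_R\sup_IE_R\Big).$$
\end{itemize}
\end{lemma}

\pf For $\xi\in\mathcal T_R$, integration by parts and \eqref{lip} give
\begin{equation}\label{stress}
\Big|\int\di S\cdot\xi\Big|\le Ca\Big(\int|\nabla\xi|+\int_{\pa\om}|\xi|\Big)\le CaR^2.
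\end{equation}

(a) By \eqref{sys}, the last integral in \eqref{id} can be written as
$$-\int f\cdot\nabla\phi_R=\frac d{dt}\int\rho u\cdot\nabla\phi_R-\int\rho u\cdot\big(\nabla^2\phi_R\,(u-\dot z)\big)-\int\di S\cdot\nabla\phi_R.$$
By \eqref{lip} and the bounds on $\nabla^k\phi_R$, both $cR\nabla\phi_R$ and $ca^{-1}R\nabla^2\phi_R(u-\dot z)$ belong to $\mathcal T_R$. So the three integrals on the right are bounded by $CRp_R$, $CaRp_R$ and $CaR$, respectively. Integrating \eqref{id} and dividing by $R$, we get for $t''\in I$
$$E_R(t'')\le E_R(t')+C\int_{t'}^{t''}aE_R\,dt+C\delta+C\sup_Ip_R.$$
Gronwall's inequality gives (a).

(b) Take $\xi\in\mathcal T_R(t)$ and extend it to $I$ by $\dot\xi=0$. Since the flow is bi-Lipschitz, $c\,\xi(\cdot,t'')\in\mathcal T_R(t'')$ for all $t''\in I$. Moreover,
$$\frac d{dt}\int\rho u\cdot\xi=\int\di S\cdot\xi-\int f\cdot\xi.$$
By \eqref{stress}, the first term contributes at most $C\delta R^2$ over $I$. By \eqref{loc}, the second contributes at most
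$$C\Big(\int_I\!\int\phi_R|\tau|^2\,dt\Big)^{1/2}\Big(\int_I\!\int\phi_Re\,dt\Big)^{1/2}\le C\theta^{1/2}R^2\sup_IE_R.$$
This proves (b).

(c) We have $\int\phi_R\rho|u-\dot z|\le CaR^4$ and $|\dot z|\le Ca$. Also $c\phi_Rn\in\mathcal T_R$ for each constant unit vector $n$. Hence at a.e.\ time
\begin{equation}\label{vel}
R^2p_R\le m_R|\dot z|+CaR^4,\qquad m_R|\dot z|\le CR^2p_R+CaR^4.
\end{equation}
Use the first inequality at scale $R$ and the second at scale $\Gamma R$. For a.e.\ $t''\in I$ this gives
$$w_Rp_R(t'')\le CR^{1/2}|\dot z|+CaR^2w_R\le C\Gamma^{-1/2}w_{\Gamma R}\sup_Ip_{\Gamma R}+Ca\Gamma^2R^2W_R.$$
Insert this into (b) on $[t'',t]$ and average over $t''\in I$. The mean of $aR^2$ over $I$ is at most $\delta/\theta$, so (c) follows.
\epf

Now fix $\Gamma=16C_2^2$ and $\theta=(2C_2)^{-4}$, so that
$$C_2\Gamma^{-1/2}=\tfrac14,\qquad C_2^2\theta^{1/2}=\tfrac14.$$
Decrease $r_0$, if necessary, so that $r_0\le1/\Gamma$.

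\begin{lemma}\label{cascade}
Let $\int_Ja\,dt\le\delta\le1$ and $I=[t',t]\subset J$.
\begin{itemize}
\item[{\rm(a)}] For $0<r\le1$, we have $\sup_I\beta_r\le C\big(\beta_r(t')+\delta W_r+1\big)$.
\item[{\rm(b)}] If $r\le r_0$, $|I|=r^2$ and $\sup_IY_r\le1$, then for all $0<R\le1$,
$$\beta_R(t)\le C\Big(\sup_I\beta_r+\delta^{-7}W_r+\delta W_R\Big).$$
\end{itemize}
\end{lemma}

\pf (a) Let $Z=\sup_{r\le R\le1}\sup_Iw_Rp_R$, which is finite. Lemma \ref{flux}(a) gives
\begin{equation}\label{EZ}
w_R\sup_IE_R\le C_2\big(\beta_r(t')+\delta W_r+Z\big),\qquad r\le R\le1.
\end{equation}
If $R>1/\Gamma$, then $w_Rp_R\le C$. Let $r\le R\le1/\Gamma$ and $t''\in I$. If $t''-t'\le\theta R^2$, apply Lemma \ref{flux}(b) on $[t',t'']$. Otherwise apply Lemma \ref{flux}(c) on $[t''-\theta R^2,t'']$. In either case \eqref{EZ} and the choice of $\Gamma,\theta$ yield
$$w_Rp_R(t'')\le\tfrac12Z+C\big(\beta_r(t')+\delta W_r\big).$$
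Thus $Z\le C(\beta_r(t')+\delta W_r+1)$, and \eqref{EZ} completes the proof of (a).

(b) The case $R\ge r$ is trivial. Let $R\le R'\le r$. By \eqref{decay}, $E_{R'}\le C(R'/r)^{1/2}$ on $I$. Considering separately $R'\le\delta^2r$ and $R'>\delta^2r$, and using \eqref{w}, we find
$$w_{R'}\sup_IE_{R'}\le CV,\qquad V:=\delta W_R+\delta^{-7}W_r.$$
So Lemma \ref{flux}(c) gives, whenever $[t''-\theta R'^2,t'']\subset I$,
$$w_{R'}p_{R'}(t'')\le\tfrac14\sup_{[t''-\theta R'^2,\,t'']}w_{\Gamma R'}p_{\Gamma R'}+CV.$$
Start at $t''=t$ and apply this at the scales $R',\Gamma R',\Gamma^2R',\dots$ until the scale first exceeds $r$. The total time used is at most $\theta r^2/(1-\Gamma^{-2})\le r^2$, so we remain in $I$. Summing the geometric series gives $w_{R'}p_{R'}(t)\le\sup_I\beta_r+CV$, which proves (b).
\epf

\noindent{\bf Step 5}. We now iterate in time and bound $\nabla d$. We say that a triple $(r,G,\Pi)$ \emph{controls the trajectory $z$ at time $t$} if $0<r\le r_0$, $G\ge1$ and, with the weights frozen at $t$,
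\begin{equation}\label{state}
Y_r(t)\le1,\qquad GW_r\le\Pi,\qquad \beta_R(t)\le\Pi+GW_R\quad\text{for all }0<R\le1.
\end{equation}
By \eqref{w}, this implies
\begin{equation}\label{scale}
\Pi\ge cr^{-1/2}\ge c.
\end{equation}

\begin{lemma}\label{iter}
There are constants $\delta\in(0,1)$ and $K>1$ with the following property. If $(r,G,\Pi)$ controls $z$ at $t_0$, and $t_0\le t_1<T_*$ with $\int_{t_0}^{t_1}a\,dt\le\delta$, then some triple $(r',G',K\Pi)$ controls $z$ at $t_1$.
\end{lemma}

\pf Let $J=[t_0,t_1]$ and freeze the weights at $t_0$. By Lemma \ref{cascade}(a) and \eqref{scale},
\begin{equation}\label{crude}
\sup_J\beta_R\le C(\Pi+GW_R),\qquad 0<R\le1.
\end{equation}
By \eqref{decay}, there is a constant $c_1\in(0,1)$ such that, at any time,
\begin{equation}\label{c1}
Y_s\le1\ \text{ and }\ R\le c_1s\quad\Longrightarrow\quad Y_R\le\varepsilon_0/C_*.
\end{equation}
Put $r_1=c_1r$ and $r_2=c_0r_1$. By \eqref{c1} and \eqref{loc}, $E_{r_1}\le\varepsilon_0$ on $J\cap[t_0,t_0+r_1^2]$. Lemma \ref{eps} shows that $Y_{r_2}\le1$ on this interval. By \eqref{w},
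\begin{equation}\label{r2}
GW_{r_2}\le GW_{c_1r_2}\le C_3\Pi.
\end{equation}

\emph{Case 1: $t_1\le t_0+r_2^2$.} Then $Y_{r_2}(t_1)\le1$. After freezing the weights at $t_1$ instead, \eqref{crude} and \eqref{r2} show that $(r_2,CG,K\Pi)$ controls $z$ at $t_1$, for $K$ large.

\emph{Case 2: $t':=t_0+r_2^2<t_1$.} By \eqref{crude} and \eqref{r2}, $\sup_J\beta_{r_2}\le C\Pi$. Apply Lemma \ref{cascade}(b) on $[t_0,t']$, and then Lemma \ref{cascade}(a) on $[t',t_1]$. This gives
\begin{equation}\label{reset}
\sup_{[t',t_1]}\beta_R\le C_4\big(\delta^{-7}\Pi+\delta W_R\big),\qquad 0<R\le1.
\end{equation}
The factor $G$ no longer appears, and $C_3$, $C_4$ do not depend on $\delta$. Fix $\delta$ so small that $2C_4\delta\le\varepsilon_0$ and $C_3\delta^8<1$.

The function $R\mapsto w_R$ is continuous and tends to infinity as $R\to0$. By \eqref{r2}, it is less than $\delta^{-8}\Pi$ on $[c_1r_2,1]$. Let $r_3$ be the largest $R\le1$ with $w_R=\delta^{-8}\Pi$. Then
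$$r_3<c_1r_2,\qquad W_{r_3}=w_{r_3}=\delta^{-8}\Pi.$$
Taking $R=r_3$ in \eqref{reset} and dividing by $w_{r_3}$, we obtain
$$\sup_{[t',t_1]}E_{r_3}\le2C_4\delta\le\varepsilon_0.$$
Also $Y_{r_3}(t')\le\varepsilon_0$ by \eqref{c1}. Hence Lemma \ref{eps} gives $Y_{c_0r_3}(t_1)\le1$, while $W_{c_0r_3}\le C\delta^{-8}\Pi$ by \eqref{w}. Now freeze the weights at $t_1$. By \eqref{reset}, the triple $(c_0r_3,C,K\Pi)$ controls $z$ at $t_1$, provided that $K$ is a large multiple of $\delta^{-8}$.
\epf

For the rest of Steps 5 and 6, fix $T<T_*$. The letter $\Lambda$ denotes any quantity of the form $C\exp(CA(T))$, and may change from line to line.

\begin{lemma}\label{sup}
We have $\sup_{[0,T]}\|\nabla d\|_\infty\le\Lambda$.
\end{lemma}

\pf Since $u_0$ and $\nabla d_0$ are bounded, $Y_R(0)\le CR^2$ and $p_R(0)\le CR$. By \eqref{w}, a single triple therefore controls every trajectory at time $0$. For $t\le T$, divide $[0,t]$ into at most $1+A(T)/\delta$ intervals on which $\int a\,dt\le\delta$. By Lemma \ref{iter} and \eqref{scale}, each trajectory is controlled at time $t$ by a triple with $\Pi\le\Lambda$ and $r\ge1/\Lambda$. Every point of $\overline\om$ lies on a trajectory, so $Y_r(t)\le1$ and a covering argument give
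\begin{equation}\label{uloc}
\sup_{t\le T}\ \sup_{x\in\R^3}\|e(t)\|_{L^2(\om\cap B_1(x))}\le\Lambda.
\end{equation}

We finish with the Moser--Alikakos iteration \cite{Al}. For $k\ge2$ and $g=e^{k/2}$, \eqref{boch} gives
$$\frac d{dt}\|g\|_2^2+2\|\nabla g\|_2^2\le2k\int eg^2+Cka\|g\|_2^2+Ck\int_{\pa\om}g^2.$$
Extend $g$ to $\R^3$ and sum over unit cubes. By \eqref{uloc} and interpolation,
$$\int eg^2\le\Lambda\|g\|_{H^1}^{3/2}\|g\|_2^{1/2}.$$
We also have $\int_{\pa\om}g^2\le C\|g\|_{H^1}\|g\|_2$ and $\|g\|_2\le C\|g\|_{H^1}^{3/5}\|g\|_1^{2/5}$. Young's inequality then yields
$$\frac d{dt}\|e\|_k^k\le C_5ka\|e\|_k^k+\Lambda k^{10}\|e\|_{k/2}^k,$$
with $C_5$ and $\Lambda$ independent of $k$. Let $X_k$ be the largest of $\|e(0)\|_1$, $\|e(0)\|_\infty$ and $\sup_{t\le T}\exp(-C_5A(t))\|e(t)\|_k$. Then $X_k\le(\Lambda k^{10})^{1/k}X_{k/2}$, and $X_1\le C$ by \eqref{en}. Taking $k=2,4,8,\dots$ shows that $X_{2^j}\le\Lambda$ uniformly in $j$. The lemma follows.
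\epf

\noindent{\bf Step 6}. We turn to the higher derivatives. The point is to keep $\Lambda$ out of every exponential produced by Gronwall's inequality.

\begin{lemma}\label{high}
We have $\int_0^T\|\nabla u\|_{W^{1,q}}^2\,dt\le\Lambda$.
\end{lemma}

\pf Let $U=1+\sup_{[0,T]}\|\nabla u\|_2$. By \eqref{eq3} and $\pa_\nu d_t=0$,
\begin{align*}
\frac d{dt}\|\Delta d\|_2^2+\|\nabla d_t\|_2^2+\|\nabla\Delta d\|_2^2&=\|\nabla(ed-u\cdot\nabla d)\|_2^2\\
&\le\Lambda\big(1+\|\nabla^2d\|_2^2+\|\nabla u\|_2^2\big)+C\|\nabla u\|_2^2\|\nabla^2d\|_3^2.
\end{align*}
Interpolation and the elliptic estimate for the Neumann problem give
$$\|\nabla^2d\|_2^2+\|\nabla^2d\|_3^2\le\Lambda\|\nabla d\|_{H^2},\qquad \|\nabla d\|_{H^2}\le C(1+\|\nabla\Delta d\|_2).$$
So the right side above is at most $\frac12\|\nabla\Delta d\|_2^2+\Lambda(1+\|\nabla u\|_2^4)$. By \eqref{en},
\begin{equation}\label{d3}
\sup_{[0,T]}\|\Delta d\|_2^2+\int_0^T\big(\|\nabla d_t\|_2^2+\|\nabla d\|_{H^2}^2+\|\nabla\tau\|_2^2\big)\,dt\le\Lambda U^2.
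\end{equation}

Next let $H=M+P(\rho)\mathbb I_3$. Then $\|H\|_2+\|H\|_\infty\le\Lambda$ and $|\dot H|\le\Lambda(|\nabla\tau|+|\nabla u|)$. In case (B3), extend $\nu$ smoothly to $\overline\om$ and put $N=((u\cdot\nabla\nu)\cdot u)\nu$. In the other cases put $N=0$. Then $v=\dot u+N\in D_0^1$ for a.e.\ $t$. Since $H\nu$ is normal to $\pa\om$, multiplying \eqref{eq2} by $v$ gives
$$\int\rho\dot u\cdot v+\Q(u,v)=\int H:\nabla v.$$
The terms containing $N$ satisfy
$$\int\rho|N|^2+|\Q(u,N)|\le Ca\|\nabla u\|_2^2,\qquad \int|H||\nabla N|\le\Lambda\|\nabla u\|_2^2.$$
The material derivative of $\nabla u$ differs from $\nabla\dot u$ by $O(|\nabla u|^2)$. Hence the transport formula yields
$$\frac d{dt}\Big(\frac12\Q(u,u)-\int H:\nabla u\Big)+\frac12\int\rho|\dot u|^2\le(Ca+\Lambda)\|\nabla u\|_2^2+\Lambda\|\nabla\tau\|_2\|\nabla u\|_2.$$
By \eqref{en} and \eqref{d3}, the terms containing $\Lambda$ have time integral at most $\Lambda U$. Also $|\int H:\nabla u|\le\Lambda U$. Gronwall's inequality, with coefficient $Ca$, gives $U^2+\int_0^T\!\int\rho|\dot u|^2\,dt\le\Lambda U$. Thus
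\begin{equation}\label{u1}
U+\int_0^T\!\!\int\rho|\dot u|^2\,dt\le\Lambda.
\end{equation}

For $p\in\{2,q\}$, equation \eqref{eq1} and the estimate \eqref{ell} give
\begin{align*}
\frac d{dt}\|\nabla\rho\|_p&\le Ca\|\nabla\rho\|_p+C\|\nabla^2u\|_p,\\
\|\nabla u\|_{W^{1,p}}&\le C\big(\|\rho\dot u\|_p+\|\nabla\rho\|_p\big)+\Lambda\big(1+\|\Delta d\|_p\big).
\end{align*}
With \eqref{d3} and \eqref{u1}, it follows that
\begin{equation}\label{rho}
\sup_{[0,T]}\|\nabla\rho\|_p^2+\int_0^T\|\nabla u\|_{W^{1,p}}^2\,dt\le\Lambda\Big(1+\int_0^T\|\rho\dot u\|_p^2\,dt\Big).
\end{equation}
For $p=2$ the right side is at most $\Lambda$. It remains to prove the same for $p=q$.

Let $y=1+\|\sqrt\rho\,u_t\|_2^2$. Interpolation and \eqref{u1} give
$$\|u\|_\infty+\|\nabla u\|_3+\|u\cdot\nabla u\|_2\le\Lambda\|\nabla u\|_{H^1}^{1/2}.$$
Consequently $\int_0^Ty\,dt\le\Lambda$, and the elliptic estimate above gives $\|\nabla u\|_{H^1}\le\Lambda y^{1/2}$. As in \cite{CCK} and \cite[Lemma 2.6]{HWW}, differentiating \eqref{eq2} in time and testing with $u_t$ gives
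$$\frac12y'+\Q(u_t,u_t)=-\int\rho u\cdot\nabla\big(|u_t|^2+(u\cdot\nabla u)\cdot u_t\big)-\int\rho(u_t\cdot\nabla u)\cdot u_t+\int H_t:\nabla u_t.$$
By H\"older's inequality and \eqref{coer}, the right side is at most
$$\|\nabla u_t\|_2\Big(C(\|u\|_\infty+\|\nabla u\|_3)y^{1/2}+\Lambda\|\nabla u\|_{H^1}+C\|H_t\|_2\Big).$$
Here $\|H_t\|_2\le\Lambda\|\nabla d_t\|_2+C(\|u\|_\infty\|\nabla\rho\|_2+\|\nabla u\|_2)$. Therefore
\begin{equation}\label{y}
y'+c\|\nabla u_t\|_2^2\le\Lambda\big(y^{3/2}+\|\nabla d_t\|_2^2\big).
\end{equation}
Dividing by $y^{1/2}\ge1$ gives $(y^{1/2})'\le\Lambda(y+\|\nabla d_t\|_2^2)$, and the right side has integral at most $\Lambda$. Since $y$ is bounded near $t=0$, we get $\sup_{[0,T]}y\le\Lambda$. Then \eqref{y} gives $\int_0^T\|\nabla u_t\|_2^2\,dt\le\Lambda$. Finally,
$$\|\rho\dot u\|_q\le C\big(y^{1/2}+\|u_t\|_6+\|u\|_\infty\|\nabla u\|_{H^1}\big)\le\Lambda+C\|\nabla u_t\|_2.$$
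So \eqref{rho} with $p=q$ proves the lemma.
\epf

\noindent{\bf Step 7}. Completion of the proofs. By \eqref{en}, $A(T)\le C+\int_0^T\|\nabla u\|_\infty\,dt$. Hence Lemmas \ref{sup} and \ref{high} prove Theorem \ref{est}. For Theorem \ref{main} we need a logarithmic inequality of the type used in \cite{BKM,KT}. We include a short proof that is valid up to the boundary.

\begin{lemma}\label{log}
Let $\alpha=1-3/q$. There is $r_*>0$ such that, for $0<h\le r_*$,
$$\|\nabla u\|_\infty\le C[\D(u)]_{\BMO}\log(r_*/h)+Ch^\alpha\|\nabla u\|_{W^{1,q}}+C\|\nabla u\|_2.$$
\end{lemma}

\pf By the cone condition there are $r_*,\gamma\in(0,1)$ with the following property. Each $x\in\om$ has a unit vector $n$ such that $B^s:=B_{\gamma s}(x+sn)\subset\om$ for $0<s\le r_*$. Let $\chi\in C_c^\infty(B_\gamma(n))$ be a translate of a fixed mollifier, and put
$$g(s)=\int_{\R^3}\nabla u(x+s\zeta)\chi(\zeta)\,d\zeta.$$
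Then $|g(r_*)|\le C\|\nabla u\|_2$, and Morrey's embedding gives $|g(h)-\nabla u(x)|\le Ch^\alpha\|\nabla u\|_{W^{1,q}}$. In the expression for $g'(s)$, insert the identity
$$\pa_j\pa_ku_i=\pa_j\D_{ik}+\pa_k\D_{ij}-\pa_i\D_{jk},\qquad \D=\D(u).$$
Subtract from $\D$ its mean over $B^s$ and integrate by parts. This gives $|g'(s)|\le Cs^{-1}[\D(u)]_{\BMO}$. Integration over $[h,r_*]$ completes the proof.
\epf

Suppose now that $T_*<\infty$ and \eqref{crit2} fails. Then the density is bounded, so all the preceding lemmas apply. Moreover,
$$\omega(t_0):=\int_{t_0}^{T_*}[\D(u)]_{\BMO}\,dt\to0\qquad\text{as }t_0\uparrow T_*.$$
Integrate Lemma \ref{log} over $[t_0,T]$, and use \eqref{en} and Lemma \ref{high}:
$$A(T)\le A(t_0)+C+C\omega(t_0)\log(r_*/h)+Ch^\alpha\exp(C_6A(T)).$$
With $h=r_*\exp(-C_6A(T)/\alpha)$ this becomes
$$A(T)\le A(t_0)+C+C\omega(t_0)A(T).$$
The constants do not depend on $t_0$ or $T$. Choose $t_0$ with $C\omega(t_0)\le\frac12$. Then $A(T)$ stays bounded as $T\uparrow T_*$. Thus $\D(u)\in L^1(0,T_*;L^\infty)$, and Lemma \ref{sup} shows that $\nabla d$ is bounded on $\om\times[0,T_*)$. This contradicts Theorem \ref{old} and proves \eqref{crit2}.

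Finally, suppose that \eqref{crit1} fails. Along trajectories $\dot\rho=-\rho\di u$, so
$$\|\rho(t)\|_\infty\le\|\rho_0\|_\infty\exp\Big(\int_0^{T_*}\|\di u\|_\infty\,dt\Big)<\infty.$$
Since $[\D(u)]_{\BMO}\le2\|\D(u)\|_\infty$, \eqref{crit2} fails as well, which we have just excluded. Theorem \ref{main} is proved.
\epf

\begin{thebibliography}{99}\small
\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II. Comm. Pure Appl. Math. 17 (1964), 35--92.
\bibitem{Al} N. D. Alikakos, $L^p$ bounds of solutions of reaction-diffusion equations. Comm. Partial Differential Equations 4 (1979), 827--868.
\bibitem{BKM} J. T. Beale, T. Kato, A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations. Comm. Math. Phys. 94 (1984), 61--66.
\bibitem{CCK} Y. Cho, H. J. Choe, H. Kim, Unique solvability of the initial boundary value problems for compressible viscous fluids. J. Math. Pures Appl. 83 (2004), 243--275.
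\bibitem{He} L. I. Hedberg, On certain convolution inequalities. Proc. Amer. Math. Soc. 36 (1972), 505--510.
\bibitem{HLLW} T. Huang, F. Lin, C. Liu, C. Wang, Finite time singularity of the nematic liquid crystal flow in dimension three. Arch. Ration. Mech. Anal. 221 (2016), 1223--1254.
\bibitem{HWW1} T. Huang, C. Wang, H. Wen, Strong solutions of the compressible nematic liquid crystal flow. J. Differential Equations 252 (2012), 2222--2265.
\bibitem{HWW} T. Huang, C. Wang, H. Wen, Blow up criterion for compressible nematic liquid crystal flows in dimension three. Arch. Ration. Mech. Anal. 204 (2012), 285--311. Numbering as in arXiv:1104.5685.
\bibitem{HLX} X. Huang, J. Li, Z. Xin, Blowup criterion for viscous baratropic flows with vacuum states. Comm. Math. Phys. 301 (2011), 23--35.
\bibitem{HuW} X. Huang, Y. Wang, A Serrin criterion for compressible nematic liquid crystal flows. Math. Methods Appl. Sci. 36 (2013), 1363--1375.
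\bibitem{KT} H. Kozono, Y. Taniuchi, Limiting case of the Sobolev inequality in BMO, with application to the Euler equations. Comm. Math. Phys. 214 (2000), 191--200.
\bibitem{LW} Q. Lei, L. Wang, Global well-posedness of strong solutions to the two-dimensional compressible nematic liquid crystal flows with large initial data and vacuum. arXiv:2609.23770.
\bibitem{Li} Q. Liu, Serrin blow-up criterion for strong solutions to the 3-D compressible nematic liquid crystal flows with vacuum. Electron. J. Differential Equations 2013, No. 107.
\bibitem{LC} Q. Liu, S. Cui, A Beale--Kato--Majda criterion for the 3-D compressible nematic liquid crystal flows with vacuum. arXiv:1111.6760.
\bibitem{LL} X. Liu, L. Liu, A blow-up criterion for the compressible liquid crystals system. arXiv:1011.4399.
\bibitem{MY} Y. Mei, S. Yang, Global well-posedness of radially symmetric strong solutions to two-dimensional compressible liquid crystal flows with large data and vacuum. arXiv:2609.00627.
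\bibitem{MT} M. Mizuno, Y. Tonegawa, Convergence of the Allen--Cahn equation with Neumann boundary conditions. SIAM J. Math. Anal. 47 (2015), 1906--1932.
\bibitem{Po} G. Ponce, Remarks on a paper by J. T. Beale, T. Kato, and A. Majda. Comm. Math. Phys. 98 (1985), 349--353.
\bibitem{St} M. Struwe, On the evolution of harmonic maps in higher dimensions. J. Differential Geom. 28 (1988), 485--502.
\bibitem{Wa} W. von Wahl, Estimating $\nabla u$ by $\di u$ and $\curl u$. Math. Methods Appl. Sci. 15 (1992), 123--143.
\end{thebibliography}

\end{document}
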